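\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\title{A short proof of well-posedness\\ for fractional parabolic and elliptic equations\\ with Dirichlet data at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Punzo and Valdinoci on fractional parabolic equations with a rapidly growing diffusion coefficient and a time-dependent value at spatial infinity. The solution is a uniform limit of smooth functions furnished by the Stone--Weierstrass theorem, and the same functions prove uniqueness. No theory of nonlocal equations in bounded domains and no regularity estimates are needed. The method also covers the elliptic equation and the large time behaviour.
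\end{abstract}

\section{Introduction}

The subject of this note is the nonlocal Cauchy problem
\begin{equation}\label{par}
\begin{cases}
\partial_t u=-a\,\fl u+cu+f&\text{in }\R^N\times(0,T],\\
u=u_0&\text{in }\R^N\times\{0\},
\end{cases}
\end{equation}
together with the Dirichlet condition at infinity
\begin{equation}\label{inf}
\lim_{|x|\to\infty}\ \sup_{t\in[0,T]}|u(x,t)-g(t)|=0 .
\end{equation}
Here $s\in(0,1)$, $N>2s$, the functions $c,f$ are bounded, and $a(x)$ grows at least like $|x|^\alpha$ with $\alpha>2s$. When $c\le0$ we also treat the stationary problem
\begin{equation}\label{ell}
a\,\fl W-cW=f\quad\text{in }\R^N,\qquad \lim_{|x|\to\infty}W(x)=\gamma .
\end{equation}

\medskip
\noindent{\bf (a) Parabolic problems.}
For local diffusion, conditions like \eqref{inf} were studied in \cite{GMP,KP}, and on Riemannian manifolds in \cite{MMP}. The nonlocal result is due to Punzo and Valdinoci \cite[Theorem 2.7]{PV}: for continuous compatible data, \eqref{par}--\eqref{inf} has exactly one viscosity solution.

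Their proof, the only one known to us, exhausts $\R^N$ by balls. It takes existence, comparison and H\"older estimates in balls from Barles, Chasseigne and Imbert \cite{BCI1,BCI2}, and extracts a convergent subsequence. The initial datum and the datum at infinity are then recovered with two families of barriers, the second of which rests on the asymptotics of a hypergeometric function. Their results for $T=\infty$ need one more barrier, obtained by a gluing construction.

We use none of these ingredients, and argue as follows.
\begin{enumerate}
\item A viscosity solution can be compared with a \emph{smooth} function directly from the definition. Hence every solution is uniformly close to every smooth function that almost solves the problem.
\item Such smooth functions exist. On a product $e^{kt}\phi(x)$ the parabolic operator acts as an elliptic one, which has dense range. By the Stone--Weierstrass theorem, sums of such products produce any source on $\R^N\times(-\infty,T]$ up to a small error. If the source is small for $t\le0$, the sum is small at $t=0$, so it does not disturb the initial datum.
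\end{enumerate}
The approximate solutions therefore form a Cauchy sequence in the uniform norm. The limit inherits both data, and there can be no other solution. The proof consists of Section~\ref{sec:approx} and the first half of Section~\ref{sec:proofs}. It requires only continuity of $a,c,f$, where \cite{PV} assumes local H\"older continuity.

For $T=\infty$ and $c\le0$ we show that the limit at infinity is uniform in time exactly when $g$ is uniformly continuous; see Remark~\ref{rem:uc} for the relation with \cite[Theorem 2.8]{PV}.

Several of the ideas have a history. Obtaining solutions as limits of smooth ones through an a priori estimate goes back to Friedrichs \cite{F}; see \cite{DS} for abstract evolution equations. Deducing parabolic solvability from that of the resolvent equations is the principle of the Hille--Yosida theorem, although we do not use that theorem. The potential of the density $1/a$ is a classical barrier for $s=1$ \cite{BK}, and Riesz potentials are used for fractional equations with a density in \cite{PT,GMP2}. Smooth approximations replace a general comparison principle for nonlocal equations in \cite[Section 5]{Kr}. Finally, Proposition~\ref{stab} is the usual stability of viscosity solutions (compare \cite{CS}); we include its proof.

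\medskip
\noindent{\bf (b) Elliptic equations.}
Problem \eqref{ell} is solved in \cite[Theorem 2.10]{PV}, again by exhaustion; related non-uniqueness results for mixed local and nonlocal operators are in \cite{BMP}. In \cite[Theorem 2.11]{PV} a monotonicity method shows that $u(\cdot,t)\to W$ pointwise if $g(t)\to\gamma$. Here each of these facts takes a few lines, and the convergence is uniform.

The results are stated in Section~\ref{sec:setting}. Theorem numbers from \cite{PV} refer to the arXiv version.

\section{Mathematical setting and results}\label{sec:setting}

If $\phi$ is a bounded Borel function on $\R^N$, of class $C^2$ near $x$, then
\[
\fl\phi(x)=\int_{\R^N}\delta\phi(x,y)\,d\mu(y),\qquad
\delta\phi(x,y):=2\phi(x)-\phi(x+y)-\phi(x-y),
\]
where $d\mu=\frac12C_{N,s}|y|^{-N-2s}dy$ and $C_{N,s}>0$ is the usual constant. In particular,
\begin{equation}\label{mono}
\phi_1\le\phi_2\ \text{ in }\R^N,\quad \phi_1(x)=\phi_2(x)\quad\Longrightarrow\quad\fl\phi_1(x)\ge\fl\phi_2(x).
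\end{equation}
For $\phi\in C_c^\infty:=C_c^\infty(\R^N)$, the function $\fl\phi$ is continuous and is $O(|x|^{-N-2s})$ at infinity.

We write $C_0(X)$ for the continuous functions vanishing at infinity on a locally compact space $X$. The Riesz potential $I\psi:=\kappa\,|\cdot|^{2s-N}*\psi$, with the appropriate $\kappa=\kappa(N,s)>0$, is the Fourier multiplier $|\xi|^{-2s}$ (see \cite[Chapter V, \S1]{St}). Thus
\begin{equation}\label{riesz}
\psi\in C_c^\infty\quad\Longrightarrow\quad I\psi\in C^\infty(\R^N)\cap C_0(\R^N),\qquad \fl I\psi=\psi .
\end{equation}
Besides \eqref{riesz}, we use two textbook facts.
\begin{itemize}
\item \emph{Method of continuity} \cite[Theorem 5.2]{GT}. Let $S$ be a bounded linear operator on a Banach space. If $\|\psi\|\le C\|\psi+\theta S\psi\|$ for all $\psi$ and all $\theta\in[0,1]$, then $\mathrm{Id}+S$ is onto.
\item \emph{Stone--Weierstrass theorem.} A subalgebra of $C_0(X)$ that separates points and has no common zero is dense.
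\end{itemize}

Our standing hypotheses are
\[
a(x)\ge a_0(1+|x|^2)^{\alpha/2}\ \text{ in }\R^N,\ \text{ for some }a_0>0\text{ and }\alpha>2s;\leqno(H_0)
\]
\[
a,c,f\in C(\R^N),\qquad c,f\in L^\infty(\R^N).\leqno(H_1)
\]
Put $\rho:=1/a$ and, for $q\in C(\R^N)$,
\[
\cL:=\fl+q,\qquad \cP:=\rho\,\partial_t+\cL .
\]
Unless stated otherwise $q:=-\rho c$. After division by $a$, the equations in \eqref{par} and \eqref{ell} then read $\cP u=\rho f$ and $\cL W=\rho f$.

\begin{definition}\label{def}
Let $J$ be an interval and $Q=\R^N\times J$. Let $u,F\in C(Q)$, with $u(\cdot,t)$ bounded for each $t$. We call $u$ a \emph{subsolution} of $\cP u=F$ in $Q$ if the following holds. Whenever $U\subset Q$ is bounded and relatively open, $z_0=(x_0,t_0)\in U$, and $\varphi\in C^2(Q)$ satisfies $\varphi\ge u$ in $U$ and $\varphi(z_0)=u(z_0)$, we have
\[
\cP\varphi_U(z_0)\le F(z_0),\qquad\text{where }\ \varphi_U:=\varphi\ \text{ in }U,\quad \varphi_U:=u\ \text{ in }Q\setminus U .
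\]
We call $u$ a \emph{solution} if moreover $-u$ is a subsolution with right-hand side $-F$. For $\cL W=F$ the variable $t$ is omitted. A solution of \eqref{par} is a function $u\in C(\R^N\times[0,T])$ with $u(\cdot,0)=u_0$ that solves $\cP u=\rho f$ in $\R^N\times(0,T]$.
\end{definition}

This is the viscosity notion of \cite{PV}, where the normalization $\varphi(z_0)=u(z_0)$ is left implicit. Boundedness is no restriction, since it follows from continuity and \eqref{inf}. Only the values of $\varphi$ for $t$ near $t_0$ matter, so a solution remains a solution on every open subinterval of $J$.

\subsection{Main results: well-posedness and large time behaviour}

We begin with the main theorem of \cite{PV}.

\begin{theorem}\label{T1}
Assume $(H_0)$ and $(H_1)$. Let $T>0$, $g\in C([0,T])$ and $u_0\in C(\R^N)$, with $u_0(x)\to g(0)$ as $|x|\to\infty$. Then exactly one solution of \eqref{par} satisfies \eqref{inf}. Moreover, with $\lambda:=\max\{0,\sup c\}$ and $C=C(N,s,\alpha,a_0)$,
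\begin{equation}\label{bound}
|u(x,t)|\le e^{\lambda t}\big(\max\{\|u_0\|_\infty,\|g\|_\infty\}+C\|f\|_\infty\big)\quad\text{in }\R^N\times[0,T].
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Assume $(H_0)$, $(H_1)$ and $c\le0$. Let $g$ be bounded and continuous on $[0,\infty)$, and let $u_0$ be as above. Then problem \eqref{par}, posed in $\R^N\times(0,\infty)$, has exactly one solution satisfying \eqref{inf} for every $T$. This solution is bounded. It satisfies
\begin{equation}\label{infglob}
\lim_{|x|\to\infty}\ \sup_{t\ge0}|u(x,t)-g(t)|=0
\end{equation}
if and only if $g$ is uniformly continuous.
\end{theorem}

\begin{remark}\label{rem:uc}
In \cite[Theorem 2.8]{PV}, \eqref{infglob} is asserted for every bounded continuous $g$. The argument there uses a modulus of continuity of $g$ that does not depend on time. Theorem~\ref{T2} shows that this hypothesis cannot be dropped: \eqref{infglob} fails for $g(t)=\sin(t^2)$.
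\end{remark}

\begin{theorem}\label{T3}
Assume $(H_0)$, $(H_1)$ and $c\le0$. For every $\gamma\in\R$, problem \eqref{ell} has exactly one solution $W$.
\end{theorem}

\begin{theorem}\label{T4}
In the setting of Theorem~\ref{T2}, suppose that $g(t)\to\gamma$ as $t\to\infty$. Then $u(\cdot,t)\to W$ uniformly in $\R^N$. More precisely, there is a constant $C$ such that
\[
\|u(\cdot,T)-W\|_\infty\le\sup_{t\ge T/2}|g(t)-\gamma|+\frac CT\qquad\text{for all }T>0 .
\]
\end{theorem}

\section{Construction of approximate solutions}\label{sec:approx}

Fix $\beta$ with $2s<\beta<\min\{\alpha,N\}$, and set
\[
w(x):=(1+|x|^2)^{-\beta/2},\qquad h:=Iw .
\]
Given $x$, take a unit vector $e$ with $|x-e|=1+|x|$. Since $|y-e|^2\le2(1+|y|^2)$, scaling gives
\begin{equation}\label{h}
h(x)\le2^{\beta/2}\kappa\int_{\R^N}|x-y|^{2s-N}|y-e|^{-\beta}\,dy=M(1+|x|)^{2s-\beta}\le M .
\end{equation}
The constant $M=M(N,s,\beta)$ is finite because $2s<\beta<N$.

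Let $E:=\{F: F/w\in C_0(\R^N)\}$, with norm $\|F\|_E:=\|F/w\|_\infty$. This is a Banach space in which $C_c^\infty$ is dense. It contains $\fl\phi$ for every $\phi\in C_c^\infty$. By $(H_0)$, it contains $\rho$, and $\rho\le w/a_0$.

We call a function \emph{regular} if it is bounded and of class $C^2$.

\begin{proposition}\label{comp}
Let $q\ge0$ be any continuous function, and let $m,\e\ge0$. Let $u$ be bounded and continuous, and $\phi$ regular, on $\R^N\times[t_1,t_2]$. Suppose that $u$ is a subsolution of $\cP u=F$ in $\R^N\times(t_1,t_2)$, and that
\[
\cP\phi\ge F-\e w,\qquad (u-\phi)(\cdot,t_1)\le m,\qquad \limsup_{|x|\to\infty}\ \sup_t\,(u-\phi)\le m .
\]
Then $u-\phi\le m+\e h$. The same holds for $\cL$ and functions of $x$ alone, with no condition at $t_1$.
\end{proposition}

\begin{proof}
Let $\eta>0$, and choose $R$ such that $u-\phi\le m+\eta$ for $|x|\ge R$. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le R$. For $t<t_2$ set
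\[
b:=(\e+\eta)\,I(\chi w)+\frac{\eta}{t_2-t}\ge0,\qquad d:=\sup\,(u-\phi-b).
\]
Suppose that $d>m+\eta$. Then $d$ is attained at some $z_0=(x_0,t_0)$ with $|x_0|<R$ and $t_1<t_0<t_2$. The function $\varphi:=\phi+b+d$ lies above $u$ and touches it at $z_0$. If $U$ is a small ball around $z_0$, then $\varphi_U\le\varphi$. So Definition~\ref{def}, \eqref{mono} and \eqref{riesz} give
\[
F(z_0)\ge\cP\varphi_U(z_0)\ge\cP\varphi(z_0)\ge\cP\phi(z_0)+(\e+\eta)w(x_0)>F(z_0),
\]
which is absurd. Hence $u-\phi\le m+\eta+b$. Now use $I(\chi w)\le h$, let $\eta\to0$, and extend the inequality to $t=t_2$ by continuity. For $\cL$, delete the variable $t$ and the term $\eta/(t_2-t)$.
\end{proof}

If $u$ is a solution, we may also apply the proposition to $-u$ and $-\phi$. We obtain
\begin{equation}\label{two}
\left.\begin{array}{l}
|\cP\phi-F|\le\e w,\\[2pt]
|u-\phi|\le m\ \text{ at }t=t_1\text{ and at infinity}
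\end{array}\right\}
\quad\Longrightarrow\quad |u-\phi|\le m+\e h\le m+\e M,
\end{equation}
and likewise for $\cL$. Here ``at infinity'' refers to $\limsup_{|x|\to\infty}\sup_t$. The choice $u=F=0$ turns \eqref{two} into an estimate for regular functions.

\begin{proposition}\label{dense}
If $p\in E$ and $p\ge0$, then the functions $(\fl+p)I\psi$, with $\psi\in C_c^\infty$, are dense in $E$.
\end{proposition}

\begin{proof}
By \eqref{h}, $\|I\psi\|_\infty\le M\|\psi\|_E$. By \eqref{riesz} and density, $I$ maps $E$ into $C_0(\R^N)$. Hence $S\psi:=p\,I\psi$ is a bounded operator on $E$.

Let $\psi\in C_c^\infty$ and $\theta\in[0,1]$. Then $\psi+\theta S\psi=(\fl+\theta p)I\psi$. The stationary form of \eqref{two}, with $q=\theta p$, $u=F=0$ and $m=0$, gives $\|I\psi\|_\infty\le M\|\psi+\theta S\psi\|_E$. Therefore
\[
\|\psi\|_E\le\|\psi+\theta S\psi\|_E+\|p\|_E\|I\psi\|_\infty\le(1+M\|p\|_E)\,\|\psi+\theta S\psi\|_E .
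\]
By density, this holds for all $\psi\in E$. The method of continuity shows that $\mathrm{Id}+S$ is onto, so it maps the dense set $C_c^\infty$ onto a dense set.
\end{proof}

In the next statement $f$ is allowed to depend on time.

\begin{proposition}\label{approx}
Let $c\le0$, let $f$ be bounded and continuous on $\R^N\times[0,T]$, and let $g,u_0$ be as in Theorem~\ref{T1}. For every $\e>0$ there is a regular function $\phi$ on $\R^N\times[0,T]$ such that
\begin{equation}\label{app}
|\cP\phi-\rho f|\le\e w,\qquad |\phi(\cdot,0)-u_0|\le(2+2M)\e,\qquad \limsup_{|x|\to\infty}\ \sup_t|\phi-g|\le\e .
\end{equation}
\end{proposition}

\begin{proof}
Let $X:=\R^N\times(-\infty,T]$, and let $\mathcal V$ be the space of finite sums
\[
v(x,t)=\sum_{k\ge1}e^{kt}\,I\psi_k(x),\qquad\psi_k\in C_c^\infty .
\]

\noindent{\bf Claim.} \emph{The functions $\cP v/w$, with $v\in\mathcal V$, are dense in $C_0(X)$.}

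\smallskip
Indeed,
\[
\cP(e^{kt}I\psi)=e^{kt}\big(\fl+q+k\rho\big)I\psi,\qquad 0\le q+k\rho\in E .
\]
By Proposition~\ref{dense}, the closure of the linear space $\cP\mathcal V/w$ contains $e^{kt}\zeta(x)$ for all $k\ge1$ and $\zeta\in C_0(\R^N)$. These products span a subalgebra of $C_0(X)$ that separates points and has no common zero. The Claim follows from the Stone--Weierstrass theorem.

\smallskip
Now choose a polynomial $g_\e$ and a function $\phi_0\in C_c^\infty$ with $|g_\e-g|\le\e$ on $[0,T]$ and $|\phi_0-(u_0-g(0))|\le\e$ on $\R^N$. For $\phi_1\in C_c^\infty$ to be chosen, put
\[
\Phi(x,t):=g_\e(t)+\phi_0(x)+t\,\phi_1(x),\qquad G:=\frac{\rho f-\cP\Phi}{w}.
\]
Since $\rho$, $q$, $\fl\phi_0$ and $\fl\phi_1$ belong to $E$, we have $G\in C_0(\R^N\times[0,T])$. Moreover $G(\cdot,0)=G_0-(\rho/w)\phi_1$, where $G_0\in C_0(\R^N)$ does not depend on $\phi_1$. As $\rho/w$ is continuous and positive, $(\rho/w)C_c^\infty$ is dense in $C_0(\R^N)$. So we can fix $\phi_1$ such that $|G(\cdot,0)|\le\e$.

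Extend $G$ to an element of $C_0(X)$ by $G(x,t):=e^tG(x,0)$ for $t<0$. The Claim provides $v\in\mathcal V$ with
\[
|\cP v-wG|\le\e w\quad\text{in }X.
\]
In particular, $|\cP v|\le2\e w$ for $t\le0$. Also, $v\to0$ as $|x|\to\infty$, uniformly for $t\le T$. Hence \eqref{two}, applied on $[t_1,0]$ with $u=F=0$, gives
\[
|v(\cdot,0)|\le\|v(\cdot,t_1)\|_\infty+2M\e .
\]
Letting $t_1\to-\infty$, we get $|v(\cdot,0)|\le2M\e$. Since $|\Phi(\cdot,0)-u_0|\le2\e$, the function $\phi:=\Phi+v$ satisfies \eqref{app}.
\end{proof}

\section{Proofs of the well-posedness results}\label{sec:proofs}

We first record the standard stability property.

\begin{proposition}\label{stab}
Let $\phi_n$ be regular on $\R^N\times[0,T]$, and let $F$ be continuous. If $\phi_n\to u$ and $\cP\phi_n\to F$ uniformly, then $u$ solves $\cP u=F$ in $\R^N\times(0,T]$. The same holds for $\cL$ in $\R^N$.
\end{proposition}

\begin{proof}
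Let $U,z_0,\varphi$ be as in Definition~\ref{def}, and put $\tilde\varphi(z):=\varphi(z)+|z-z_0|^2$. Let $z_n$ maximize $\phi_n-\tilde\varphi$ over a fixed compact neighbourhood of $z_0$ in $U$. Since $z_0$ is a strict maximum point of $u-\tilde\varphi$, we have $z_n\to z_0$. Hence there are $r,C>0$ such that, for large $n$,
\[
\partial_t\phi_n(z_n)\ge\partial_t\tilde\varphi(z_n),\qquad
\delta\phi_n(z_n,y)\ge\delta\tilde\varphi(z_n,y)\ge-C|y|^2\quad\text{for }|y|<r,
\]
where $\delta$ acts on the space variable. The $\phi_n$ are uniformly bounded, so $\delta\phi_n(z_n,y)\ge-C'\min\{|y|^2,1\}$ for all $y$. This lower bound is $\mu$-integrable. By Fatou's lemma, and since $u\le\varphi_U$ with equality at $z_0$,
\[
\liminf_{n\to\infty}\fl\phi_n(z_n)\ge\int_{\R^N}\delta u(z_0,y)\,d\mu(y)\ge\fl\varphi_U(z_0).
\]
Thus $F(z_0)=\lim\cP\phi_n(z_n)\ge\cP\varphi_U(z_0)$. The same argument applies to $-u$, and, with $t$ deleted, to $\cL$.
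\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Multiplying the unknown and the test functions by $e^{-\lambda t}$ replaces $c,f,g$ with $c-\lambda$, $e^{-\lambda t}f$, $e^{-\lambda t}g$. We may therefore assume that $c\le0$ and $\lambda=0$, with $f$ bounded and continuous on $\R^N\times[0,T]$.

Let $\phi_n$ be given by Proposition~\ref{approx} with $\e=1/n$. Applying \eqref{two} to $\phi_n-\phi_k$, with $u=F=0$, we find
\[
|\phi_n-\phi_k|\le(2+3M)\Big(\frac1n+\frac1k\Big).
\]
So $\phi_n$ converges uniformly on $\R^N\times[0,T]$ to a continuous function $u$. By \eqref{app}, $u(\cdot,0)=u_0$ and \eqref{inf} holds. By Proposition~\ref{stab}, $u$ solves the equation.

If $\tilde u$ is any solution of \eqref{par}--\eqref{inf}, then \eqref{two} and \eqref{app} give $|\tilde u-\phi_n|\le(2+3M)/n$. Hence $\tilde u=u$.

Finally, \eqref{two} with $\phi=0$ and $\e=\|f\|_\infty/a_0$ gives \eqref{bound} with $C=M/a_0$.
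\end{proof}

This completes the proof of the main theorem. The remaining results follow from the same propositions.

\begin{proof}[Proof of Theorem~\ref{T2}]
The uniqueness argument above uses the equation only for $t<T$. So the solutions given by Theorem~\ref{T1} for different $T$ agree on their common domain, and define the unique global solution $u$. It is bounded by \eqref{bound}, since $\lambda=0$.

Suppose that $g$ is uniformly continuous, and let $\e>0$. Mollification gives a smooth $g_\e$, with bounded derivative, such that $|g_\e-g|\le\e$ on $[0,\infty)$. Put $\phi:=g_\e(t)+\phi_0(x)$, with $\phi_0$ as in the proof of Proposition~\ref{approx}. Then $|\cP\phi-\rho f|\le Kw$ on $\R^N\times[0,\infty)$ for some constant $K$. By \eqref{two}, $|u-\phi|\le2\e+Kh$ for all $t\ge0$. Since $h$ vanishes at infinity by \eqref{h}, we obtain $\limsup_{|x|\to\infty}\sup_{t\ge0}|u-g|\le3\e$. This proves \eqref{infglob}.

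Conversely, assume \eqref{infglob}, and let $\e>0$. Take $0\le\zeta\in C_c^\infty$ with $\int\rho\zeta\,dx=1$, supported in the region where $\sup_{t\ge0}|u-g|\le\e$. Then $\ell(t):=\int\rho\zeta\,u(\cdot,t)\,dx$ satisfies $|\ell-g|\le\e$. On any $[0,T]$, the functions $\phi_n$ from the proof of Theorem~\ref{T1} satisfy, by Fubini's theorem,
\[
\frac d{dt}\int_{\R^N}\rho\zeta\phi_n\,dx=\int_{\R^N}\zeta\,\cP\phi_n\,dx-\int_{\R^N}\phi_n\,\cL\zeta\,dx .
\]
Letting $n\to\infty$, we see that $\ell$ is Lipschitz with constant $\|f\|_\infty+\|u\|_\infty\|\cL\zeta\|_{L^1}$, which does not depend on $T$. Thus $g$ is a uniform limit of Lipschitz functions on $[0,\infty)$, and so it is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Since $\rho f-q\gamma\in E$, Proposition~\ref{dense} with $p=q$ gives functions
\begin{equation}\label{Wn}
W_n=\gamma+I\psi_n,\quad \psi_n\in C_c^\infty,\qquad\text{with}\quad|\cL W_n-\rho f|\le w/n .
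\end{equation}
By the stationary form of \eqref{two}, $|W_n-W_k|\le M(1/n+1/k)$. The uniform limit $W$ tends to $\gamma$ at infinity, and it solves the equation by Proposition~\ref{stab}. Any solution $\widetilde W$ of \eqref{ell} satisfies $|\widetilde W-W_n|\le M/n$, again by \eqref{two}. Hence $\widetilde W=W$.
\end{proof}

\section{Large time behaviour of solutions: proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $W_n$ be as in \eqref{Wn}, and let $K$ be a constant with $|u-W_n|\le K$ for all $n$. Fix $T>0$ and put $m:=\sup_{t\ge T/2}|g(t)-\gamma|$. On $\R^N\times[T/2,T]$ consider
\[
\phi(x,t):=W_n(x)+\frac{2K(T-t)}{T}.
\]
Then $u\le\phi$ at $t=T/2$, and $u-\phi\le m$ at infinity. Since $q\ge0$ and $\rho\le w/a_0$,
\[
\cP\phi\ge\rho f-\Big(\frac1n+\frac{2K}{a_0T}\Big)w .
\]
We apply Proposition~\ref{comp}, evaluate at $t=T$ and let $n\to\infty$. This gives
\[
u(\cdot,T)-W\le m+\frac{2KM}{a_0T}.
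\]
The same argument for $-u$ and $-W_n$ gives the bound from below.
\end{proof}

\end{document}
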